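\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\GR}{G_{\RR}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\title{Simple Symmetry Groups of Complex Manifolds\\ of Small Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
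\begin{document}
\maketitle
\sloppy

\begin{abstract}
We study holomorphic actions of arbitrary simple real Lie groups, classical or exceptional, on complex manifolds. For every such group we find the exact dimension below which all actions of its linear forms embed in actions of the complexified group, on possibly non-Hausdorff manifolds. For the classical series this dimension is about twice the least dimension of a non-trivial action. We also classify the actions in the least dimension and, if the complex rank is at least two, in the next one.
\end{abstract}

\section{Introduction}

This paper is about connected complex manifolds $X$ on which a connected simple real Lie group $G_0$ acts non-trivially by holomorphic transformations, the dimension $n$ of $X$ being small compared with the group. We may and do assume that $G_0$ is simply connected. Let $\g_0$ be its Lie algebra, $\g$ the complexification of $\g_0$, and $G$ the simply connected complex group with Lie algebra $\g$. As in \cite{HI}, the algebra $\g_0$ is of type I if $\g$ is simple. Otherwise it is of type II; then it is a complex simple algebra $\tilde\g$ viewed as a real one, and $\g=\tilde\g\oplus\tilde\g$.

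The image of $G_0$ in $G$ is a real form $\GR$. Let $\Lambda$ be the kernel of $G_0\to\GR$. We say that an action is \emph{of linear type} if $\Lambda$ acts trivially. This is the case for every action of a matrix group, in particular of a compact, complex or adjoint group. An \emph{invariant domain} is a connected open $G_0$-invariant subset.

Let $r=r(\g)$ be the least positive dimension of a flag manifold of $G$. If $\g$ is simple of rank $l\ge2$, let $s=s(\g)$ be the least dimension of a flag manifold $G/Q$ with $Q$ a proper non-maximal parabolic subgroup. The values are as follows.
\[
\begin{array}{c|ccccccccc}
&A_l&B_l,\,C_l&D_4&D_l\ (l\ge5)&G_2&F_4&E_6&E_7&E_8\\ \hline
r&l&2l-1&6&2l-2&5&15&16&27&57\\
s&2l-1&4l-4&9&4l-6&6&20&24&43&84
\end{array}
\]

Our starting point is the theorem of Huckleberry and Isaev \cite[Theorems 1.2, 1.3]{HI}: if $\g_0$ is classical and $2\le n\le r$, then $n=r$ and $X$ is an invariant domain in a flag manifold. Their proof treats the real forms one at a time. A uniform argument removes the restriction on $\g_0$.

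\begin{theorem}\label{thmin}
For every simple $G_0$ one has $n\ge r$. If $n=r$, then $X$ is equivariantly biholomorphic to an invariant domain in a flag manifold of $G$.
\end{theorem}

As observed in \cite{HI}, for $n>r$ a flag manifold can be multiplied by an arbitrary manifold, so the statement has to change. What can survive is that the action comes from $G$. We call $X$ \emph{globalizable} if it is equivariantly biholomorphic to an invariant domain in a complex manifold, not necessarily Hausdorff, on which $G$ acts holomorphically. The manifold $X$ itself is always Hausdorff. Non-Hausdorff globalizations cannot be avoided even for $n=r+1$ (Example \ref{nonH}).

A globalizable action is of linear type. Our main result gives the exact range in which the converse holds. Let $\nu(\g_0)$ be the least dimension in which there is a non-globalizable action of linear type.

\begin{theorem}\label{thglob}
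If $\g_0$ is of type II, then $\nu=2r+1$. If $\g=\fsl_2(\CC)$, then $\nu=2$. If $\g$ is simple of rank at least $2$, then:

(i) $\nu=s$ for $\fsu_{p,q}$ with $p,q\ge2$, for $\fso_{4,3}$, $\fsp_6(\RR)$, $\fso_{6,2}$, $\fso_{4,4}$, $\fso_{8,2}$, $\fso_{6,4}$, $\fso^*_{10}$, $\mathfrak f_{4(4)}$, $\mathfrak e_{6(2)}$, $\mathfrak e_{6(-14)}$, and for the non-compact forms of $E_7$;

(ii) $\nu=s+2$ for the compact algebras other than those of types $C_2$ and $C_3$, and for $\fso_{p,1}$ with $p=8$ or $p\ge10$;

(iii) $\nu=s+1$ for all other $\g_0$.

\noindent Non-globalizable actions of linear type exist in every dimension $n\ge\nu$.
\end{theorem}

For example, every action of $SL_k(\RR)$, $k\ge3$, in dimension $n\le2k-3$ is globalizable, and this fails for $n=2k-2$. The minimal dimension here is $k-1$.

In dimension $r+1$ we obtain an explicit list. For a maximal parabolic subgroup $P$ with commutator subgroup $P'$ we write $Z=G/P$ and $\hat Z=G/P'$. Thus $\hat Z$ is a principal $\CC^*$-bundle over $Z$. Let $\mathcal L$ be the ample generator of $\mathrm{Pic}\,Z$, and let $\mathcal Q_n$ be the $n$-dimensional projective quadric.

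\begin{theorem}\label{thnext}
Let $\g$ be simple of rank at least $2$, and let $n=r+1$. If the action is of linear type, then $X$ is equivariantly biholomorphic to an invariant domain in one of the following $G$-manifolds, where $\dim Z=r$:

(i) $Z\times B$, with $B$ a possibly non-Hausdorff complex curve;

(ii) $\PP(\mathcal O\oplus\mathcal L^m)$ with $m\ge1$, or the elliptic bundle $\hat Z/\Gamma$ with $\Gamma\subset\CC^*$ an infinite discrete subgroup;

(iii) a flag manifold of $G$ of dimension $n$;

(iv) $\PP^n\supset\CC^n$, for $G=SL_n(\CC)$ or $Sp_n(\CC)$;

(v) $\mathcal Q_n$ or $\PP^n$, for $G=Spin_{n+1}(\CC)$ or $G_2$, or the complex Cayley plane $E_6/P_1$, for $G=F_4$.

\noindent If the action is not of linear type, then $X$ is either a $G_0$-homogeneous bundle over an open orbit in $Z$ whose fiber is a Riemann surface, or a Galois covering of an invariant domain in a manifold from (v), branched at most over the closed $G$-orbit.
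\end{theorem}

For type II and $n<2r$ the action is holomorphic or antiholomorphic (Section \ref{typeII}). Hence Theorem \ref{thnext}, applied to a compact real form, also covers the complex groups of rank at least $2$. For three of the series we can describe the whole range $n<s$.

\begin{theorem}\label{thstr}
Let $\g$ be of type $A_l$, $C_l$ ($l\ge2$) or $E_l$, and let $n<s$. Then the fixed point set is a submanifold, and the blow-up $\tilde X$ of $X$ along it maps equivariantly and holomorphically to some $Z=G/P$ with $P$ maximal. If the action is of linear type, then $\tilde X$ is an invariant domain in $G\times_PF$, where $P$ acts on the possibly non-Hausdorff manifold $F$ through $P/P'\simeq\CC^*$. Otherwise there are no fixed points, and $X$ is a $G_0$-homogeneous bundle over an open orbit in $Z$.
\end{theorem}

We do not classify the surfaces on which a group locally isomorphic to $SU_2$, $SL_2(\RR)$ or $SL_2(\CC)$ acts. Nor do we give an analogue of Theorem \ref{thstr} for the types $B_l$, $D_l$, $F_4$ when $n>r+1$.

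Several special cases and analogues were known. Isaev and Kruzhilin \cite{IK} classified the effective actions of $SU_n$ in dimension $n$, and Nagata \cite{Na} treated $GU(p,q)$ on holomorphically separable manifolds. When the complex group acts from the outset, lists like that of Theorem \ref{thnext} were given by Andreatta \cite{An} for projective manifolds and by Cantat and Zeghib \cite{CZ} for $SL_n(\CC)$ on compact manifolds; see also \cite{Ak}. Kraft, Regeta and Zimmermann \cite{KRZ} proved an analogue of Theorem \ref{thstr} for affine $G$-varieties. Actions of compact groups are globalizable on Stein \cite{He} and holomorphically convex \cite{HeI} spaces. The classical obstruction is Rossi's example \cite{Ro}; for homogeneous CR manifolds see \cite{GH}. Our theorems assume no compactness, convexity or separability.

We now outline the proofs. In Section \ref{secRD} Palais' criterion \cite{Pa} reduces globalization to the univalence of equivariant Riemann domains over spaces $G/H$. We prove univalence by lifting arcs transversal to the orbits. This idea is taken from Geatti and Iannuzzi \cite{GI}, who used it for complexified symmetric spaces of rank one, and a related gluing argument appears in \cite{HI}. The groups $H$ that can occur are found in Section \ref{secsub}. In Section \ref{secflag} we determine all flag manifolds over which univalence holds. The key point is that for maximal $P$ the orbits of codimensions one and two never occur together in $G/P$. Section \ref{seccone} deals with cones and affine spaces, and Sections \ref{secglob}--\ref{secnext} contain the proofs of Theorems \ref{thglob}, \ref{thstr} and \ref{thnext}.

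\section{Equivariant Riemann Domains}\label{secRD}

The algebra $\g$ acts on $X$ by holomorphic vector fields, so $G$ acts locally. Let $\g_x$ be the isotropy algebra at $x$. Its codimension is the dimension of the local orbit and is at most $n$. A bar denotes conjugation with respect to $\g_0$, and a prime denotes the commutator subgroup or subalgebra. We use two standard theorems. The real points of a simply connected complex semisimple group form a connected group (\'E.~Cartan; see \cite{OV}). An action of a semisimple Lie algebra by holomorphic vector fields is linearizable near a common zero \cite{GS}.

Let a connected Lie group $J$ act analytically on a connected manifold $\Omega$. A \emph{Riemann domain} over $\Omega$ is a connected Hausdorff $J$-manifold $M$ with an equivariant local diffeomorphism $p:M\to\Omega$. It is \emph{univalent} if $p$ is injective. We call $\Omega$ \emph{schlicht} if all Riemann domains over it are univalent. For $\Omega=G/H$ the group is $J=\GR$ unless stated otherwise. Since $M$ is Hausdorff, we have the following principle.

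\smallskip
(H) \emph{If the fibers of $p$ over a dense set have at most one point, then $p$ is injective.}
\smallskip

Foliate $G\times X$ by the diagonal action of $\g$, where $G$ acts on itself on the left. Let $M_x$ be the leaf through $(e,x)$. The diagonal action of $G_0$ preserves every leaf, and right translations in $G$ permute the leaves. If $H$ is a closed connected complex subgroup with $\h\subset\g_x$, then $H\times\{x\}\subset M_x$. Hence $M_xH=M_x$, and
\begin{equation}\label{leaf}
M_x/H\longrightarrow G/H
\end{equation}
is a Riemann domain for $G_0$.

\begin{lemma}\label{palais}
(i) Let the action be of linear type. Suppose that for every $x$ there is a closed connected complex subgroup $H$ such that $\h\subset\g_x$ and $G/H$ is schlicht. Then $X$ is globalizable.

(ii) If $H$ is a closed connected complex subgroup and $p:M\to G/H$ is a non-univalent Riemann domain, then $M\times\CC^j$ is not globalizable for any $j\ge0$.
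\end{lemma}

\begin{proof}
(i) The maps (\ref{leaf}) are injective, so every leaf projects injectively to $G$. This is Palais' condition (\cite{Pa}; see \cite{HeI} for the holomorphic case). The transversals $\{g\}\times X$ meet each leaf at most once and serve as charts on the leaf space. Right translations define a holomorphic $G$-action on it which extends the action on $\{e\}\times X$.

(ii) We may assume that $p(m)=eH$ for some $m$. In a globalization, $M\times\{0\}$ would lie in a single orbit $G/G_m$, with $G_m^\circ=H$. Its inclusion in this orbit and the composition $M\to G/H\to G/G_m$ are both $\g$-equivariant and agree at $m$. So they coincide, and $p$ is injective.
\end{proof}

\begin{lemma}\label{univ}
Let $\Omega'\subset\Omega$ be the open set formed by the $J$-orbits of real codimension at most one. Then $\Omega$ is schlicht if the following conditions hold:

(a) $\Omega\setminus\Omega'$ is a finite union of submanifolds of codimension at least $2$;

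(b) every hypersurface orbit is a closed submanifold of $\Omega'$ and disconnects $\Omega'$;

(c) $\Omega'$ consists of finitely many orbits, or carries a non-constant invariant real-analytic function;

(d) the points with connected isotropy group are dense.
\end{lemma}

\begin{proof}
Let $p:M\to\Omega$ be a Riemann domain. By (a), the sets $\Omega'$ and $p^{-1}(\Omega')$ are connected and dense, so by (H) we may assume that $\Omega=\Omega'$. If the isotropy group of $p(m)$ is connected, then it fixes $m$, and $p$ is injective on $Jm$.

We claim that every $m\in M$ has a connected invariant open neighborhood $O$ such that $p|_O$ is injective and $p(O)\cap U$ is connected for every invariant domain $U\subset\Omega$. If $Jm$ is open, take $O=Jm$. Otherwise let $\gamma$ be a short analytic arc with midpoint $m$, transversal to the orbits, and put $O=J\gamma$. By (b), the two open halves of $p(\gamma)$ lie on different sides of $Jp(m)$. By (c), either each half lies in an open orbit, or the invariant function is strictly monotone on each half. Hence two points of $\gamma$ whose images lie in one orbit lie in one orbit themselves. By (d) and (H), the map $p|_O$ is injective.

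Further, a hypersurface orbit that meets $p(\gamma)$ does so once and transversally. By (b) it separates the two remaining pieces of the arc, so it is contained in $U$ if $U$ meets both pieces. Therefore $U\cap p(\gamma)$ is an interval, and the claim follows.

By Zorn's lemma there is a maximal invariant domain $A\subset M$ on which $p$ is injective. Suppose that $m\in\partial A$, and take $O$ as above. The inverses of $p|_A$ and $p|_O$ agree at some point of the connected set $p(A)\cap p(O)$. Since $M$ is Hausdorff, they agree on all of it. So $p$ is injective on $A\cup O$, a contradiction. Thus $A=M$.
\end{proof}

\begin{remark}\label{sep}
Let $\Omega=G/H$ with $H$ connected and algebraic. Then $\Omega$ is simply connected and the orbits are semialgebraic. If $Y$ is a hypersurface orbit, then $\partial Y=\mathrm{cl}(Y)\setminus Y$ is closed and lies in $\Omega\setminus\Omega'$. If $\partial Y$ has codimension at least $3$, then $Y$ is a closed hypersurface in the simply connected manifold $\Omega\setminus\partial Y$. So it disconnects this manifold, and hence $\Omega'$. In particular, (a) and (b) hold if $\Omega\setminus\Omega'$ has codimension at least $3$.
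\end{remark}

Most of our counterexamples come from the next lemma.

\begin{lemma}\label{wind}
Let $f:G/H\to\CC$ be continuous, and suppose that $\GR$ preserves the signs of $\mathrm{Re}\,f$ and $\mathrm{Im}\,f$. If $f$ maps some loop to a loop in $\CC^*$ with non-zero winding number, then $G/H$ is not schlicht.
\end{lemma}

\begin{proof}
Let $M$ be a component of $\{(y,\theta):f(y)=|f(y)|e^{i\theta}\ne0\}$ lying over the loop. Each orbit in $\{f\ne0\}$ is mapped into an open quadrant or a half-axis. So the action of $\GR$ lifts to $M$. The loop lifts to a non-closed path, hence $M$ is not univalent.
\end{proof}

\section{Subalgebras of Small Codimension}\label{secsub}

\begin{lemma}\label{basic}
Let $\mathfrak k$ be a non-zero complex semisimple Lie algebra.

(i) A non-trivial $\mathfrak k$-module $V$ has dimension at least $r(\mathfrak k)+1$. If equality holds, then $\PP(V)$ is homogeneous.

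(ii) A proper subalgebra $\h$ lying in no proper parabolic subalgebra is semisimple and has codimension at least $r(\mathfrak k)+1$.

\noindent Hence every proper subalgebra has codimension at least $r(\mathfrak k)$, with equality only for parabolic ones.
\end{lemma}

\begin{proof}
Part (i) holds because $\PP(V)$ contains a closed orbit of positive dimension. In (ii), the algebraic hull of $\h$ has trivial unipotent radical by the Borel--Tits theorem \cite{BT}. It has no central torus, since it would then lie in a proper Levi subalgebra. So the hull is semisimple and equals its commutator subalgebra, which lies in $\h$. The homogeneous space defined by $\h$ is therefore affine. Embed it as a closed orbit in a module without invariant vectors. Its part at infinity has dimension $\mathrm{codim}\,\h-1$ and contains a closed orbit of positive dimension.
\end{proof}

For a set $I$ of nodes of the Dynkin diagram, let $\q_I=\fl+\n$ be the parabolic subalgebra whose Levi factor $\fl$ has the nodes outside $I$. The corresponding groups are $Q_I$ and $L$. For the rest of this section $\g$ is simple of rank at least $2$. We call $I=\{a,b\}$ an \emph{extremal pair} if $\dim G/Q_I=s$. Counting roots gives the values of $s$ and the following list of extremal pairs, in Bourbaki's numbering.
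\[
\begin{array}{ll}
A_l:\ \{1,2\},\{l-1,l\},\{1,l\};& B_3,\,C_3:\ \text{all pairs};\\
D_4:\ \text{the pairs in }\{1,3,4\};& D_5:\ \{1,2\}\text{ and the pairs in }\{1,4,5\};\\
F_4:\ \{1,4\};\quad E_6:\ \{1,6\};& E_7:\ \{6,7\},\{1,7\};\quad E_8:\ \{7,8\}.
\end{array}
\]
In all other cases $\{1,2\}$ is the only extremal pair.

We need the following pairs of complex groups, taken up to automorphisms of $G$. The last two columns are explained in Section \ref{seccone}.
\begin{equation}\label{table}
\begin{array}{l|l|c|l|l}
G&H&\dim G/H&H_*&\text{null orbits}\\ \hline
Spin_k\ (k\ge5)&Spin_{k-1}&k-1&Spin_{k-2}&1,\ k-1\\
G_2&SL_3&6&SL_2&1,\ 3,\ 3,\ 6\\
Spin_7&G_2&7&SL_3&1,\ 7\\
Sp_{2l}\ (l\ge3)&Sp_2\times Sp_{2l-2}&4l-4&Sp_2\times Sp_{2l-4}&1,\ 2l-3,\ 4l-4\\
F_4&Spin_9&16&Spin_7&1,\ 5,\ 16
\end{array}
\end{equation}

\begin{lemma}\label{semis}
A proper subalgebra $\h\subset\g$ of codimension at most $s+1$ that lies in no proper parabolic subalgebra appears in (\ref{table}).
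\end{lemma}

\begin{proof}
Let $\fm\supset\h$ be a maximal subalgebra. It is semisimple by Lemma \ref{basic}. By Dynkin's tables \cite{Dy}, the semisimple maximal subalgebras of $G_2,F_4,E_6,E_7,E_8$ other than $A_2\subset G_2$ and $B_4\subset F_4$ have codimensions at least $8,28,26,64,112$, respectively. These numbers exceed $s+1$.

Now let $\g$ be $\fsl_k$ ($k\ge3$), $\fsp_k$ ($k\ge4$) or $\fso_k$ ($k\ge7$). Then $s+1$ is at most $2k-2$, $2k-3$ or $2k-5$, respectively. If $\fm$ is reducible on $\CC^k$, it is the stabilizer in $\fsp_k$ or $\fso_k$ of a non-degenerate subspace of dimension $j\le k/2$. Its codimension is $j(k-j)$, which leaves $j=2$ for $\fsp_k$ and $j=1$ for $\fso_k$. Among the subalgebras $\fso_k,\fsp_k\subset\fsl_k$ only $\fsp_4\subset\fsl_4$ is large enough, and this is $\fso_5\subset\fso_6$.

Consider any other irreducible $\fm$. If $\fm$ is not simple, it preserves a tensor decomposition, so $\dim\fm\le k^2/4+2$. If $\fm$ is simple, the list in \cite{AVE} of irreducible modules of dimension less than $\dim\fm$ gives $\dim\fm\le3k$. These bounds force $k\le10$. Among the irreducible modules of such dimensions only $G_2\subset\fso_7$ and the spin embedding $\fso_7\subset\fso_8$ remain.

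Thus $\fm$ appears in (\ref{table}). In every row $\mathrm{codim}\,\fm+r(\fm)>s$. Since $\h$ lies in no proper parabolic subalgebra of $\fm$, Lemma \ref{basic} gives $\h=\fm$.
\end{proof}

\begin{proposition}\label{sub}
Let $\h\subset\g$ be a proper subalgebra of codimension $d\le s+1$. Then one of the following holds:

(1) $\h$ is parabolic;

(2) $\h=\p'$ for a maximal parabolic subalgebra $\p$;

(3) $\h$ appears in (\ref{table});

\noindent or else $d=s+1$ and, up to conjugacy, $\h\subset\q=\q_I$, where $I$ is contained in an extremal pair and

(4) $|I|=2$, and $\h/\q'$ is a line in $\q/\q'$; or

(5) $|I|=1$, and $\h$ is the preimage in $\q$ of a subalgebra from (\ref{table}) of a simple factor of $\fl'$; or

(6) $\h=\fl+\n_1$, where $\n_1\supset[\n,\n]$ is an ideal of $\q$ and $V=\n/\n_1$ is irreducible. If $|I|=1$, then $\dim V\ge2$ and $L$ is transitive on $\PP(V)$. If $I=\{a,b\}$, then $V$ is the line of weight $\alpha_a$, and $b$ is the only neighbor of $a$.
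\end{proposition}

\begin{proof}
Let $\q=\q_I$ be minimal among the parabolic subalgebras containing $\h$. If $\q=\g$, Lemma \ref{semis} gives (3). Assume that $\q\ne\g$ and that the codimension $c$ of $\h$ in $\q$ is positive. The projection $\fs$ of $\h$ to $\fl'$ lies in no proper parabolic subalgebra of $\fl'$.

\textbf{Case 1.} Let $|I|\ge2$. Then $I$ is an extremal pair, $c=1$ and $d=s+1$. By Lemma \ref{basic}, $\fs=\fl'$. If $\n\subset\h$, then $\q'\subset\h$, which is (4). Otherwise $\h+\n=\q$, and $\n_1=\h\cap\n$ has codimension one in the nilpotent algebra $\n$. So $\n_1$ contains $[\n,\n]$ and is an ideal of $\q$. The module $\n/[\n,\n]$ has two irreducible summands, with lowest weights the simple roots in $I$. One of them is $V$, and it is one-dimensional only if its node has no neighbor outside $I$.

The algebra $\h/\n_1$ is a complement to $V$ in $\fl\ltimes V$. The center of $\fl$ acts on $V$ by a non-zero character, so $H^1(\fl,V)=0$ and this complement is conjugate to $\fl$. This is (6).

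\textbf{Case 2.} Let $|I|=1$. The number $\dim G/Q+r(\fl')$ is the dimension of some $G/Q_{I'}$ with $I'\supset I$ and $|I'|=2$. Hence $c\le r(\fl')+1$, and equality implies that $d=s+1$ and $I'$ is extremal.

If $\fs\ne\fl'$, then by Lemma \ref{basic} equality holds and $\h$ is the preimage of $\fs$. A proper subalgebra of $\fl'$ that projects onto every simple factor has codimension at least the dimension of some factor, which exceeds $r(\fl')+1$. So $\fs$ is the preimage of a subalgebra of codimension $r(\fl_1)+1$ in a simple factor $\fl_1$. Here $\fl_1\ne\fsl_2$, because every proper subalgebra of $\fsl_2$ lies in a Borel subalgebra. As $r(\fl_1)+1\le s(\fl_1)$, Lemma \ref{semis} gives (5).

If $\fs=\fl'$, the image of $\h\cap\n$ in the non-trivial irreducible $\fl'$-module $V=\n/[\n,\n]$ is $V$ or $0$. In the first case $\n\subset\h$, and we obtain (2). In the second case $c\ge\dim V\ge r(\fl')+1$, so all these numbers are equal. Then $\h\cap\n=[\n,\n]$, $\h+\n=\q$, and $\PP(V)$ is homogeneous. We obtain (6) as in Case 1.
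\end{proof}

\section{Flag Manifolds and the Proof of Theorem \ref{thmin}}\label{secflag}

In this section $\g_0$ is of either type. We use the following results of Wolf \cite[Sections 2 and 5]{Wo}. There are finitely many $G_0$-orbits in $G/Q$, and the open ones are simply connected. Every Borel subalgebra $\mathfrak b$ contains a Cartan subalgebra $\ft=\bar\ft$, and conjugation induces an involution $\tau$ of its roots and weights. For $\q\supset\mathfrak b$ with nilradical $\n$, the orbit of $\q$ has real codimension $|\Phi(\n)\cap\tau\Phi(\n)|$, where $\Phi(\n)$ is the set of roots of $\n$.

Let $\Phi^+$, $\alpha_a$, $\sigma_a$ and $\omega_a$ be the positive roots, simple roots, simple reflections and fundamental weights defined by $\mathfrak b$. Let $V_a$ be the module of highest weight $\omega_a$, with highest weight vector $v_a$. Write
\[
-\tau=w\delta,
\]
with $w$ in the Weyl group and $\delta$ a symmetry of the Dynkin diagram (cf.\ \cite{RS}). The conjugate dual of $V_a$ is $V_{\delta a}$. Hence $\delta$ is an involution independent of $\mathfrak b$, and there is a non-degenerate $\GR$-invariant sesquilinear pairing $\langle\cdot,\cdot\rangle$ of $V_a$ with $V_{\delta a}$. It pairs the weight $\mu$ with the weight $-\tau\mu$. Therefore
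\begin{equation}\label{pair}
\langle v_a,v_{\delta a}\rangle\ne0\iff w\omega_a=\omega_a\iff\sigma_a\text{ does not occur in a reduced word for }w.
\end{equation}
If $\delta a=a$, we take the pairing to be Hermitian and put $h_a(v)=\langle v,v\rangle$. The set $\Sigma=\Phi^+\cap\tau\Phi^+=\Phi^+\cap-w\Phi^+$ has $\ell(w)$ elements.

\begin{lemma}\label{codim}
Let $z\in G/Q_I$ lie in an orbit of codimension $c$. Then the isotropy algebra of $z$ contains a Borel subalgebra with $\ell(w)=c$ and $\Sigma\subset\Phi(\n)$. For this subalgebra:

(i) if $c=1$, then $w=\sigma_a$ with $a\in I$ and $\delta a=a=$ a node with $\tau\alpha_a=\alpha_a$;

(ii) if $c=2$, then $w=\sigma_a\sigma_b$ with $a\in I$ and $b\ne a$. Moreover, either $\delta a=b$, or $a,b$ are non-adjacent nodes of $I$ fixed by $\delta$.
\end{lemma}

\begin{proof}
The preimage of the orbit in the full flag manifold contains a relatively open orbit, which also has codimension $c$. Take $\mathfrak b$ in it, over $z$. Then $\Sigma$ contains $\Phi(\n)\cap\tau\Phi(\n)$ and has the same cardinality, so the two sets agree.

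Since $(w\delta)^2=1$, we have $\delta w\delta=w^{-1}$. If $w=\sigma_a$, this gives $\delta a=a$, and $\Sigma=\{\alpha_a\}$. If $w=\sigma_a\sigma_b$, it gives $\sigma_{\delta a}\sigma_{\delta b}=\sigma_b\sigma_a$, and $\Sigma=\{\alpha_a,\sigma_a\alpha_b\}$. Both assertions follow.
\end{proof}

Let $\fs_a\simeq\fsl_2(\CC)$ be the subalgebra generated by the root spaces of $\pm\alpha_a$, and let $E_a\subset V_a$ be the plane it generates from $v_a$. Suppose that $w=e$ and $\delta a=a$. Then $\fs_a\cap\g_0$ is $\fsu_2$ or $\fsu_{1,1}$. In the second case $\alpha_a$ is called \emph{non-compact}, and by (\ref{pair}) the form $h_a$ has signature $(1,1)$ on $E_a$.

We call $\{a,b\}$ a \emph{crossing pair} if $a,b$ are distinct non-adjacent nodes fixed by $\delta$, and $\alpha_a,\alpha_b$ are both non-compact for some Borel subalgebra with $w=e$. Crossing pairs exist only for type I and real rank at least $2$.

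\begin{theorem}\label{flag}
The flag manifold $G/Q_I$ is schlicht if and only if $I$ contains no crossing pair. In that case it is also schlicht for $G_0$. In particular, $G/P$ is schlicht for every maximal parabolic subgroup $P$.
\end{theorem}

\begin{proof}
Suppose that $I$ contains no crossing pair. We apply Lemma \ref{univ} with $J=\GR$ or $G_0$. Conditions (a), (c), (d) follow from Wolf's results. Let $Y$ be a hypersurface orbit, with $w=\sigma_a$. By Remark \ref{sep} it suffices to show that $\mathrm{cl}(Y)$ contains no orbit of codimension two.

By (\ref{pair}), $h_a(v_a)$ vanishes on $Y$, and hence on its closure. So $\sigma_a$ would occur in the element $w$ of such an orbit. Since $\delta a=a$, Lemma \ref{codim} gives $w=\sigma_a\sigma_b$ with $b\in I$ fixed by $\delta$ and not adjacent to $a$. The roots $\alpha_a,\alpha_b$ are then fixed by $\tau$, so the commuting algebras $\fs_a,\fs_b$ meet $\g_0$ in copies of $\fsl_2(\RR)$. Apply the Cayley transforms that replace the split Cartan subalgebras of these copies by compact ones. We obtain a Borel subalgebra with $w=e$ for which $\alpha_a,\alpha_b$ are non-compact. This contradicts the assumption.

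Conversely, let $\{a,b\}\subset I$ be a crossing pair. Fix Hermitian norms on $V_a,V_b$, and define on $G/Q_I$ the function
\[
f=h_a(v_a)/\|v_a\|^2+i\,h_b(v_b)/\|v_b\|^2 .
\]
The group generated by $\fs_a+\fs_b$ has an orbit $\PP(E_a)\times\PP(E_b)$. On it the real and imaginary parts of $f$ depend on the first and second factor, respectively, and both change sign. So Lemma \ref{wind} applies to the boundary of a product of two paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmin}]
Some $\g_x$ is proper, so $n\ge r$ by Lemma \ref{basic}. At a fixed point the linearized action is non-trivial, which requires $n\ge r+1$. Hence for $n=r$ every $\g_x$ is a maximal parabolic subalgebra of codimension $n$. Then $x\mapsto\g_x$ is an equivariant local biholomorphism from $X$ to some $G/P$. It is injective by Theorem \ref{flag}.
\end{proof}

\section{Cones and Affine Homogeneous Spaces}\label{seccone}

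In this section $\g$ is simple of rank at least $2$.

\begin{proposition}\label{cone}
For every maximal parabolic subgroup $P=Q_{\{a\}}$ the manifold $\hat Z=G/P'$ is schlicht.
\end{proposition}

\begin{proof}
We regard $\hat Z$ as the orbit of $v_a$ in $V_a$. Let $z\in Z$ lie in an orbit of codimension $c$, and choose $\mathfrak b$ as in Lemma \ref{codim}. The algebra $\ft\cap\g_0$ acts on the fiber over $z$ through $\omega_a$. Its image in $\CC$ is non-zero, and is all of $\CC$ unless $\tau\omega_a=\pm\omega_a$. So the orbits over $z$ have codimension $c$ or $c+1$, and exactly $c$ if $\tau\omega_a\ne\pm\omega_a$.

Suppose that $\delta a\ne a$. By Lemma \ref{codim}, $Z$ has no hypersurface orbit, so it has a unique open orbit. There $\tau\omega_a=-\omega_{\delta a}\ne\pm\omega_a$. Hence its preimage is a single open orbit, whose complement has codimension at least $2$. Conditions (a)--(c) of Lemma \ref{univ} follow.

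Suppose that $\delta a=a$. By Lemma \ref{codim}, $Z$ has no orbit of codimension two. Over a hypersurface orbit we have $-\tau\omega_a=\omega_a-\alpha_a\ne\pm\omega_a$, since the rank is at least $2$. So all orbits in $\hat Z$ over the orbits with $c\le1$ have codimension at most one, and the rest of $\hat Z$ has codimension at least $3$. Conditions (a), (b) follow from Remark \ref{sep}, and the function $h_a$ gives (c).

Finally, over an open orbit we have $w=e$. Then $P\cap\bar P$ is connected, and its Levi factor $L$ is that of $Q_{\{a,\delta a\}}$. The group $P'\cap\bar P'$ is the common kernel of $\omega_a$ and $\omega_{\delta a}$. So it is the semidirect product of the simply connected group $L'$ and a unipotent group, both stable under conjugation. Its real points, which form the isotropy group in $\GR$, are connected. This is (d).
\end{proof}

For the forms $\fso_{p,1}$, $\fsp_{p,1}$, $\mathfrak f_{4(-20)}$ the next proposition is closely related to \cite{GI}.

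\begin{proposition}\label{aff}
Every space $G/H$ in (\ref{table}) is schlicht, for every real form of $G$.
\end{proposition}

\begin{proof}
We first describe the $H$-orbits in $G/H$. The module $V=\g/\h$ has an invariant quadratic form $q$. The group $H$ is transitive on each level set $q=c\ne0$, with isotropy group $H_*$. The null cone $q=0$ is a finite union of orbits, whose codimensions in $V$ form the last column of (\ref{table}). These facts are classical. In the first, second and fourth rows they are linear algebra, in the third they concern the imaginary octonions, and for the fifth see \cite{Ig}.

In the first three rows $G/H=\{(t,y)\in\CC\times V:t^2+q(y)=1\}$. In the fourth row $G/H$ consists of the non-degenerate planes in $\CC^2\oplus\CC^{2l-2}$. We let $t$ be the determinant of the projection of such a plane to $\CC^2$, taken in symplectic bases. In the fifth row $G/H$ consists of the primitive idempotents of the Albert algebra, and $t$ is the first diagonal entry. In these two rows the set $\{t\ne0\}$ is the standard affine chart $\{y\in V:1+q(y)\ne0\}$. The set $\{t=0\}$ is a homogeneous bundle over $Sp_{2l-2}/(Sp_2\times Sp_{2l-4})$ or $Spin_9/Spin_8$. Its fiber is the null cone in $\CC^2\otimes\CC^2$ or $\CC^8$, respectively. It therefore consists of two orbits, of codimensions $1,4$ or $1,8$.

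Thus in every row $t$ is a non-constant invariant function and the generic isotropy group $H_*$ is simply connected and semisimple. The orbits of codimension greater than one fill a subvariety of codimension at least $3$.

The map $x\mapsto(x,\bar x)$ identifies $\Omega=G/H$ with the set of real points of $G/H\times G/\bar H$. The isotropy group of $x$ in $\GR$ consists of the real points of the isotropy group of $(x,\bar x)$ in $G$. So the real codimension of $\GR x$ equals the complex codimension of $G(x,\bar x)$. If $\bar H$ is conjugate to $H$, the $G$-orbits in the product correspond to the $H$-orbits in $G/H$. Then $\Omega\setminus\Omega'$ has real codimension at least $3$, the function $t$ gives (c), and Cartan's theorem gives (d). Remark \ref{sep} and Lemma \ref{univ} apply.

The class of $H$ is stable under all automorphisms of $G$ except when $G=Spin_8$. In that case, if $\bar H$ is not conjugate to $H$, then $H$ acts transitively on $G/\bar H$ with isotropy group $G_2$. Hence $\GR$ is transitive on $\Omega$ with connected isotropy group, and $\Omega$ is again schlicht.
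\end{proof}

\section{Proof of Theorem \ref{thglob}}\label{secglob}

By Lemma \ref{palais} we have two tasks. For $n<\nu$ we must find, for every $x$, a schlicht $G/H$ with $\h\subset\g_x$. In dimension $\nu$ we must find a non-schlicht $G/H$ with $H$ connected. All actions in this section are of linear type.

\subsection{Algebras of type II}\label{typeII}
Let $n\le2r$. If both projections of $\g_x$ to $\tilde\g$ are proper, then by Lemma \ref{basic} we have $n=2r$ and $\g_x$ is parabolic. Theorem \ref{flag} applies, since $\delta$ fixes no node.

If one projection is onto, then $\g_x$ meets that factor in an ideal. This ideal is non-zero because $\dim\tilde\g>2r$. So $\g_x$ contains the factor, and we take $H$ to be the corresponding subgroup. The group $\GR$ is simply transitive on $G/H$, which is therefore schlicht. Thus $\nu\ge2r+1$.

For $n<2r$ only the second case occurs. Then $X$ is the union of the zero sets of the two factors, so one factor acts trivially. This means that the action is holomorphic or antiholomorphic.

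\subsection{Dimensions up to $s$}
For $\g=\fsl_2(\CC)$, Theorem \ref{thmin} gives $\nu\ge2$. Let $\g$ be simple of rank at least $2$, and let $n\le s$. Every proper $\g_x$ is of one of the kinds (1)--(3) of Proposition \ref{sub}. By Theorem \ref{flag} and Propositions \ref{cone}, \ref{aff}, the corresponding space is schlicht unless it is $G/Q_I$ with $I$ an extremal crossing pair. Hence $\nu\ge s$, with equality exactly when such a pair exists.

Non-adjacent extremal pairs occur only in the types $A_l$ ($l\ge3$), $D_4$, $D_5$, $E_6$, $E_7$, $B_3$, $C_3$, $F_4$. A non-trivial $\delta$ moves a node of each of them. So assume that $\delta=\mathrm{id}$. Then $w=e$ for all positive systems of a compact Cartan subalgebra. Thus $\{a,b\}$ is crossing if and only if some Weyl translate of $(\alpha_a,\alpha_b)$ consists of non-compact roots.

In the five simply laced cases, every pair of orthogonal roots is a translate of the simple roots of an extremal pair. Two orthogonal non-compact roots exist exactly when the real rank is at least $2$ \cite[Chapter VI]{Kn}.

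In $B_3$, $C_3$, $F_4$ the pair consists of a long root and a short root orthogonal to it. The forms of real rank at most one are excluded. So is $\fso_{5,2}$, whose non-compact roots $\pm e_1$, $\pm e_1\pm e_j$ include no such pair. Only the split form remains. It does have a crossing pair, since any choice of non-compact simple roots is realized by some real form. This gives precisely list (i).

\subsection{Dimension $s+1$}
Let $\g_0$ be in list (ii), and let $n=s+1$. The real rank is at most one, so the kinds (1)--(3) give schlicht spaces. Let $\h=\g_x\subset\q_I$ be of kind (4), (5) or (6).

If $\g_0$ is compact, then $\GR$ is transitive on $G/Q_I$. If $\g_0=\fso_{p,1}$, then $I\subset\{1,2\}$, and these nodes are long and fixed by $\delta$. A long root fixed by $\tau$ would give an element of $\fso_{p,1}$ whose image is a totally isotropic plane, which is impossible. By Lemma \ref{codim}, in both cases $G/Q_I$ has no hypersurface orbit. So it has a unique open orbit $D$.

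Conjugating $\h$, we may assume that the base point lies in $D$ and that $w=e$. Then $Q\cap\bar Q=L$, and the isotropy group is $L_0=L\cap\GR$. The characters $\omega_a$, $a\in I$, map $L_0$ onto the torus $T=(S^1)^I$, with connected kernel $L'\cap\GR$.

The connected group $H$ with Lie algebra $\h$ is closed. Indeed, this could fail only in case (4), for a line of real irrational slope in the coordinates $\omega_a,\omega_b$. But the local orbit of $x$ contains a point lying over $D$. The isotropy algebra of this point in $\g_0$ would then correspond to a dense line in $T$. This is impossible, since isotropy groups in $\GR$ are closed.

Let $M$ be a Riemann domain over $G/H$. Its part over $D$ is dense and connected, and has the form $\GR\times_{L_0}M_0$. Since $L_0$ is connected, so is $M_0$. Thus $M_0$ is a Riemann domain over $Q/H$ for the group $L_0$. By (H) it suffices to show that $Q/H$ is schlicht for $L_0$.

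In case (4), $Q/H=(\CC^*)^2/C$ for a closed connected one-dimensional subgroup $C$. If its slope is rational, then $Q/H\simeq\CC^*$, the orbits are the concentric circles, and $T\cap C$ is connected. If its slope is not real, then $T$ is simply transitive on $Q/H$. Lemma \ref{univ} applies in both situations.

In case (5) with $\g_0=\fso_{p,1}$ we have $I=\{1\}$, because for $I=\{2\}$ the relevant factor would be $\fsl_2$. Then $Q/H=Spin_{p-1}/Spin_{p-2}$, and Proposition \ref{aff} applies to $L'\cap\GR$. For compact $\g_0$, Mostow's theorem \cite{Mo} gives $Q/H=L_0\times_KV_0$. Here $K$ is a maximal compact subgroup of $L\cap H$, hence connected, and $V_0$ is a real form of $\q/\h$. The group $K$ is transitive on the spheres in $V_0$, which have dimension at least $3$. So the isotropy groups off the zero section are connected, and Lemma \ref{univ} applies with the squared norm as the invariant function.

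In case (6), $Q/H=V$. If $|I|=1$, then $\g_0$ is compact, since in the orthogonal case $\PP(V)$ is not homogeneous for $I=\{1\}$ or $\{2\}$. The orbits of $L_0$ are the origin and simply connected spheres, and we conclude as before.

If $I=\{a,b\}$, then $L_0$ acts on $V=\CC$ by the character $\alpha_a=2\omega_a-j\omega_b$, where $j\in\{1,2,3\}$. Its kernel is connected unless $j=2$. This happens only when $\alpha_a$ is the long simple root of $C_l$, and $\{l-1,l\}$ is extremal only for $l=2,3$. These types are not in list (ii), so Lemma \ref{univ} applies once more. Hence $\nu\ge s+2$ for list (ii).

\subsection{Non-globalizable actions}
For $I=\{a,b\}$ we regard $G/Q_I'$ as the orbit of $(v_a,v_b)$ in $V_a\times V_b$. In each of the following examples the isotropy group in $G$ is connected.

\begin{example}\label{ex1}
Let $\delta a=b\ne a$, and let $\Omega$ be the quotient of $G/Q_I'$ by the diagonal scalars. The function $f=\langle v_a,v_b\rangle/(\|v_a\|\|v_b\|)$ winds once along the loop $(e^{i\theta}v_a,v_b)$ over a point with $w=e$. By Lemma \ref{wind}, $\Omega$ is not schlicht. Its dimension is $\dim G/Q_I+1$.
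\end{example}

\begin{example}\label{ex2}
Let $\delta$ fix $a$ and $b$, and take a Borel subalgebra with $w=e$. Put $c_a=h_a(v_a)$ and $c_b=h_b(v_b)$ at this point; both are non-zero. The function $(h_a-c_a)+i(h_b-c_b)$ winds along a loop in $\RR_+v_a\times\RR_+v_b$. So $G/Q_I'$, of dimension $\dim G/Q_I+2$, is not schlicht.

Suppose in addition that $\alpha_a$ is non-compact, and let $\Omega$ be the space of pairs $([v_a],v_b)$. The function $h_a(v_a)/\|v_a\|^2+i(h_b-c_b)$ winds along a loop in $\PP(E_a)\times\RR_+v_b$. So $\Omega$, of dimension $\dim G/Q_I+1$, is not schlicht.
\end{example}

\begin{example}\label{ex3}
This is a version of Rossi's example \cite{Ro}. Let $\g_0$ be compact of type $C_l$. Take $I=\{l-1,l\}$, or $I=\{1\}$ if $l=1$. Let $\h$ be spanned by $\ft$ and all root spaces of $\q_I$ except that of $\alpha_l$. Then $G/H=\GR\times_{L_0}\CC$, where $L_0$ acts by $\alpha_l$. This character is a square, so the complement of the zero section has a connected equivariant double covering. Hence $G/H$ is not schlicht. Its dimension is $2$ for $l=1$, and $s+1$ for $l=2,3$.
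\end{example}

For type II, Example \ref{ex1} with $\dim G/Q_{\{a\}}=r$ gives $\nu\le2r+1$. For $\fsu_2$ we use Example \ref{ex3}. For $\fsu_{1,1}$ we apply Lemma \ref{wind} to the space of pairs of distinct points $[u_1],[u_2]\in\PP^1$, with $f=h_1(u_1)/\|u_1\|^2+ih_1(u_2)/\|u_2\|^2$. For list (ii), the first part of Example \ref{ex2} gives $\nu\le s+2$.

It remains to prove that $\nu\le s+1$ in case (iii). The two compact algebras are covered by Example \ref{ex3}. If $\delta\ne\mathrm{id}$ and the type is $A_l$, $D_4$, $D_5$ or $E_6$, then $\delta$ interchanges the nodes of an extremal pair, and Example \ref{ex1} applies. The other algebras in (iii) with $\delta\ne\mathrm{id}$ are $\fso_{p,q}$ with $p,q\ge3$ odd. For them $\alpha_1$ can be chosen non-compact, and the second part of Example \ref{ex2} applies to $\{1,2\}$.

Finally, let $\delta=\mathrm{id}$ and let $\g_0$ be non-compact. The second part of Example \ref{ex2} applies as soon as some non-compact root has the length of a simple root in an extremal pair. This is clear if all roots have the same length, and in $B_2$, $B_3$, $G_2$, $F_4$, where both lengths occur in an extremal pair. In $C_l$ the short roots generate the root lattice, so one of them is non-compact. In $B_l$ with $l\ge4$ there is a long non-compact root unless $\g_0=\fso_{2l,1}$, which is in list (ii).

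The last assertion of the theorem follows from Lemma \ref{palais}(ii). The proof of Theorem \ref{thglob} is complete.\qed

\section{Manifolds Fibered over Flag Manifolds}\label{secfib}

From now on $\g$ is simple of rank at least $2$, and the action need not be of linear type.

\begin{lemma}\label{center}
Let $M\to\hat Z$ be a Riemann domain for $G_0$ that has a point over a non-open orbit in $Z=G/Q_{\{a\}}$. Then $\Lambda$ acts trivially on $M$.
\end{lemma}

\begin{proof}
The group $\Lambda$ acts by deck transformations, and $M/\Lambda$ is a Riemann domain for $\GR$. By Proposition \ref{cone}, $M$ is therefore a covering of an invariant domain $U\subset\hat Z$.

Let $u\in U$ lie over an open orbit $D\subset Z$. By the proof of Proposition \ref{cone}, $G_0u\to D$ has fiber $S^1u$ or $\CC^*u$. Since $D$ is simply connected, the circle $S^1u$ generates $\pi_1(G_0u)$. If this circle is contractible in $U$, the covering is trivial over $G_0u$. Then $\Lambda$ fixes the points over $u$ and so acts trivially. As such points $u$ are dense, it suffices to find any circle $S^1u\subset U$ that is contractible in $U$.

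Let $v_a\in U$ lie over a non-open orbit, and choose $\mathfrak b$ as in Lemma \ref{codim}. The non-empty set $\Sigma\subset\Phi(\n)$ contains a simple root, which must be $\alpha=\alpha_a$. So $\tau\alpha>0$. Identify $E_a$ with $\CC^2$ so that $v_a=(1,0)$. Note that $E_a\setminus0\subset\hat Z$.

\textbf{Case 1.} Let $\tau\alpha\ne\alpha$. Then the root space of $\tau\alpha$ annihilates $E_a$. The elements $\exp(\xi+\bar\xi)\in\GR$, with $\xi$ in the root space of $\alpha$, act on $E_a$ as all the shears $(z_1,z_2)\mapsto(z_1+cz_2,z_2)$, $c\in\CC$. Hence, for small $\varepsilon$, the set $U$ contains $\{0<|z_2|\le\varepsilon\}$ and the disc $\{(1,z_2):|z_2|\le\varepsilon\}$. The circle $(0,\varepsilon e^{i\theta})$ is homotopic in $U$ to the boundary of this disc.

\textbf{Case 2.} Let $\tau\alpha=\alpha$. We first show that $\tau\omega_a\ne\omega_a$. Otherwise $\tau$ preserves the roots of $\fl$, and it reverses their signs because $\Sigma\subset\Phi(\n)$. For a simple root $\beta$ adjacent to $\alpha$ we would get $0>(\alpha,\beta)=(\alpha,\tau\beta)\ge0$, which is absurd.

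Thus $\omega_a$ is not real on $\ft\cap\g_0$. It is real on the coroot of $\alpha$, so it is not real on $\ker\alpha\cap\g_0$. Therefore, in suitable coordinates, $\GR$ induces on $E_a$ the group $SL_2(\RR)$ and a group of scalars $e^{t(c+i)}$, $t\in\RR$, with $c$ real. Put $\eta=\mathrm{Im}(z_1\bar z_2)$. These two groups together are transitive on $\{\eta=0\}\setminus0$, and $SL_2(\RR)$ is transitive on each non-zero level set of $\eta$. So $U$ contains $\{|\eta|<\varepsilon\}\setminus0$ for some $\varepsilon>0$. This set contains a small round three-sphere, in which the circles $S^1u$ are contractible.
\end{proof}

\begin{proposition}\label{fib}
Suppose that for every $x\in X$ there is a maximal parabolic subalgebra $\p_x$ with $\p_x'\subset\g_x\subset\p_x$. Then $\pi(x)=\p_x$ defines an equivariant holomorphic map to some $Z=G/P$.

(i) If the action is of linear type, then $X$ is an invariant domain in $G\times_PF$, where $F$ is a connected, possibly non-Hausdorff manifold on which $P'$ acts trivially.

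(ii) Otherwise $\pi(X)$ is an open orbit, and $X$ is a $G_0$-homogeneous bundle over it.
\end{proposition}

\begin{proof}
If $\p_1,\p_2$ are maximal parabolic subalgebras and $\p_1'\subset\p_2$, then $\p_1=\p_2$. Indeed, $\p_1'$ contains the nilradical of a Borel subalgebra of $\p_1$, and $\p_2$ must contain this Borel subalgebra. So $\pi$ is well defined. If $x_j\to x$ and $\pi(x_j)\to\p$, then $\p'\subset\g_x\subset\p_x$, whence $\p=\p_x$. By compactness of flag manifolds, $\pi$ is continuous. It is holomorphic where $\dim\g_x$ is minimal, hence everywhere by Riemann's extension theorem.

In case (i), Proposition \ref{cone} and Lemma \ref{palais} give a globalization $X^*=G\cdot X$. The map $\pi$ extends to $X^*$ by the same formula. So $X^*=G\times_PF$, where $F$ is the fiber over the base point. It is connected because $Z$ is simply connected, and $P'$ fixes it pointwise.

For (ii), suppose that some $\pi(x)$ lies in a non-open orbit. For $y$ near $x$, the local orbit of $y$ contains a point over $\pi(x)$. Lemma \ref{center}, applied to $M_y/P_y'$, shows that $\Lambda$ fixes $y$. Thus $\Lambda$ acts trivially near $x$, and hence on $X$. Consequently, in case (ii) the connected set $\pi(X)$ is a single open orbit.
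\end{proof}

\begin{remark}\label{fix}
An action with a fixed point is of linear type. Indeed, every finite-dimensional representation of $G_0$ factors through $\GR$, so $\Lambda$ acts trivially on all jets at that point. By linearization, the fixed point set is a submanifold, and its normal spaces contain no invariant lines. So the blow-up along it has no fixed points.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thstr}]
In these types the spaces in (\ref{table}) have dimension at least $s$. By Remark \ref{fix} and Proposition \ref{sub}, every isotropy algebra in $\tilde X$ is $\p$ or $\p'$ with $\p$ maximal. Now apply Proposition \ref{fib}.
\end{proof}

\section{Classification for $n=r+1$}\label{secnext}

We now prove Theorem \ref{thnext}. Note that $r+1\le s$, with equality only in rank two. Hence $n<\nu$ by Theorem \ref{thglob}.

\subsection{} Suppose first that there are no fixed points. Then every $\g_x$ is either a maximal parabolic subalgebra of codimension $r$, or has codimension $n$. The set $X^0$ of points of the second kind is empty or is the complement of a proper analytic subset. In the latter case it is connected and $\g$ is locally transitive on it. Its isotropy algebras are then conjugate to a single $\h$, of one of the kinds (1)--(3) of Proposition \ref{sub}.

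\textbf{Case 1.} Let $X^0$ be empty or $\h=\p'$. Then Proposition \ref{fib} applies, with $\dim Z=r$. It gives the assertion if the action is not of linear type. Otherwise $X\subset G\times_PF$, where $F$ is a connected curve with a $\CC^*$-action. If this action is trivial, we obtain (i).

If it is not, the fixed points in $F$ are isolated. Their complement is connected and is a single orbit $\CC^*/\Gamma$. Near a fixed point the generating vector field is $j\zeta\,\partial/\partial\zeta$ in a suitable coordinate, with $j$ a non-zero integer. A punctured disc around this point embeds in $\CC^*/\Gamma$, compatibly with the vector fields. This forces $\Gamma$ to have order $|j|$, and the punctured disc to be a neighborhood of one of the two ends.

So if $\Gamma$ is infinite, then $F=\CC^*/\Gamma$ and $X\subset\hat Z/\Gamma$. If $\Gamma$ has order $m$, there is an equivariant local biholomorphism $F\to\PP^1$ that is injective on the open orbit. It induces a local biholomorphism $X\to\PP(\mathcal O\oplus\mathcal L^m)$, which is injective by (H). This is (ii).

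\textbf{Case 2.} Let $\h$ be of kind (1) or (3), and let $C$ be the closure of its $G$-orbit in the Grassmannian of subspaces of $\g$. Then $\dim C=n$, and $C$ has no fixed points because $\g$ is simple. The map $x\mapsto\g_x$ on $X^0$ extends to a meromorphic map $\phi:X\to C$. Its indeterminacy set is invariant and has dimension less than $r$, so it is empty.

The map $\phi$ is locally biholomorphic on $X^0$. The set $X\setminus X^0$ is empty or is a smooth hypersurface whose components are local orbits of dimension $r$. The map $\phi$ immerses these into $r$-dimensional orbits in $C$. Hence $\phi$ has discrete fibers.

If $\h$ is parabolic, then $C$ is a flag manifold and $X=X^0$. Its set of nodes is a single node, or a pair of adjacent nodes in rank two. Theorem \ref{flag} gives (iii), and shows that the action is of linear type.

Let $\h$ be of kind (3). Since $\dim G/H=r+1$, the space $G/H$ is an affine quadric $Spin_{n+1}/Spin_n$ or $G_2/SL_3$, or it is $F_4/Spin_9$. The group $N_G(H)/H$ has order $2$ for the quadrics and is trivial for $F_4$. Thus every $G/H_1$ with $H_1^\circ=H$ is the complement of an ample closed orbit in one of the manifolds $W$ listed in (v). The argument above, applied to $W$, gives a finite map $\phi_W:W\to C$.

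If the action is of linear type, then Theorem \ref{thglob} applied to $X^0$ yields an equivariant open embedding $\iota:X^0\to G/H_1\subset W$. We have $\phi_W\circ\iota=\phi$. Since $\phi_W$ is finite, $\iota$ is bounded in local coordinates near each point of $X\setminus X^0$, and so extends holomorphically to $X$. The extension has discrete fibers, hence is open. It is injective on a dense open set, and therefore injective. This is (v).

In general, $\Lambda$ preserves the fibers of $\phi$. Every $x$ has a neighborhood $O$ with the following properties: it is a component of the preimage of a small open set, the map $\phi$ from $O$ to this set is finite, and $x$ is the only point of its fiber in $O$. For $\lambda\in\Lambda$ the sets $\lambda O$ and $O$ are disjoint unless $\lambda x=x$. An element fixing a point of $X^0$ acts trivially. It follows that $\Lambda$ acts, modulo the kernel, properly discontinuously on $X$ and freely on $X^0$.

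The stabilizer of a point $x\notin X^0$ commutes with $\g$. So it fixes the hypersurface $X\setminus X^0$ pointwise near $x$, and is generated by a complex reflection. Thus $X/\Lambda$ is a complex manifold with an action of linear type and with the same isotropy algebras. It is an invariant domain in $W$, and $X\to X/\Lambda$ is the required covering.

\subsection{} Suppose now that there is a fixed point. By Remark \ref{fix} the action is of linear type. By Lemma \ref{basic}, the tangent space at each fixed point is irreducible and its projectivization is homogeneous. So the fixed points are isolated, and $G$ is $SL_n(\CC)$ or $Sp_n(\CC)$.

Blow up the fixed points. The resulting manifold is an invariant domain in one of the manifolds (i)--(iii), (v). Each exceptional divisor is a $G$-orbit $\PP^r$ with normal bundle $\mathcal O(-1)$. Such an orbit exists only in $\PP(\mathcal O\oplus\mathcal L)$ over $Z=\PP^r$, and there it is unique. This manifold is the blow-up of $\PP^n$ at a point. Blowing down, we obtain (iv). The proof of Theorem \ref{thnext} is complete.\qed

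\medskip
Actions that are not of linear type do occur in dimension $r+1$. An example is the universal covering of the cone of negative vectors for $SU_{p,1}$ in $\CC^{p+1}$. We conclude by showing that non-Hausdorff curves are needed in (i).

\begin{example}\label{nonH}
Let $SU_{p,q}$, $p,q\ge1$, act on $Z=\PP^{p+q-1}$ with open orbits $D_\pm$. Glue two copies $B_\pm$ of $\CC$ by the map $\zeta\mapsto\zeta^2$, defined on $B_0=\{\mathrm{Re}\,\zeta>0\}\subset B_+$, and call the result $B$. Then
\[
X=(D_+\times B_+)\cup(Z\times B_0)\cup(D_-\times B_-)
\]
is a Hausdorff invariant domain in $Z\times B$. If $X$ had a Hausdorff globalization, it would lie in $Z\times B'$ for a Riemann surface $B'$ containing $B_+$ and $B_-$. The two origins would coincide in $B'$. Then $\zeta\mapsto\zeta^2$ would be locally biholomorphic at $0$, which it is not.
\end{example}

\end{document}
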